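\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{KPP fronts in spatially-temporally periodic flows of large amplitude and a variational principle for the limit speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimal speed $c^*(A)$ of KPP fronts in an incompressible flow $A\,b(x,t)$, periodic in space and time, as $A\to\infty$ with the periods fixed. We prove that $c^*(A)/A$ converges for every real analytic planar flow, for generic smooth stream functions, and in any dimension for steady patterns carried by an isotopy. The limit is the largest mean flux of a density that is constant on the instantaneous streamlines, subject to a bound on its Fisher information plus a kinetic energy. The kinetic term has no counterpart for steady flows, and it makes the limit nonincreasing in the frequency. For all smooth periodic stream functions, the speed grows linearly exactly when a channel is open at some instant. In contrast with the steady case, there are smooth planar flows for which $c^*(A)/A$ has no limit. The main step is a chain rule for first integrals that holds across moving separatrices and through changes of the streamline topology.
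\end{abstract}

\section{Introduction}

How the speed of a reaction front depends on the strength of the ambient flow is a basic question of combustion theory (see \cite{CKOR,KR,Xin} and the references there). For steady periodic flows and KPP reactions, the answer is known to leading order \cite{BHN,EK,Zl}. Time-periodic flows, which have chaotic particle paths already in the plane, are much less understood. Nolen, Rudd and Xin \cite{NRX} constructed fronts in such flows, found a formula for the minimal speed, and closed by asking how that speed varies with the intensity of the flow. Shear flows were studied in \cite{NX}. For general unsteady flows the behavior at large amplitude is described as open in \cite{LWXZ}.

We consider the equation
\begin{equation}\label{rda}
u_t=\Delta u+A\,b(x,t)\cdot\nabla u+f(u),\qquad x\in\R^N,\quad A>0 .
\end{equation}
Put $\T=\R^N/\Z^N$, $\Sc=\R/\Z$ and $Q=\T\times\Sc$. We write $\int$ for integrals over $\T$ and $\iint$ for integrals over $Q$. The field $b$ is smooth on $Q$, with $\nabla_x\cdot b=0$ and $\iint b=0$. The reaction $f$ is of KPP type, and $r=f'(0)>0$. Fix a unit vector $k$. By \cite{NRX} (see also \cite{Nad}), the minimal speed of fronts in the direction $k$ is
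\begin{equation}\label{cstar}
c^*(A)=\inf_{\lambda>0}\mu_A(\lambda)/\lambda ,
\end{equation}
where $\mu_A(\lambda)$, a convex function of $\lambda$, is the principal eigenvalue on $Q$ of
\[
\Delta+(Ab-2\lambda k)\cdot\nabla+(\lambda^2-\lambda A\,b\cdot k+r)-\partial_t .
\]
When $b$ is steady, Zlato\v{s} \cite{Zl}, building on Berestycki, Hamel and Nadirashvili \cite{BHN}, proved that
\begin{equation}\label{steady}
\lim_{A\to\infty}\frac{c^*(A)}{A}=\sup\Big\{-\!\int (b\cdot k)w^2:\ b\cdot\nabla w=0,\ \int w^2=1,\ \int|\nabla w|^2\le r\Big\}.
\end{equation}

When $b$ depends on time and $A$ is large, a particle runs many times along a streamline of the frozen field $b(\cdot,t)$ before that field changes appreciably. This suggests the space of instantaneous first integrals
\[
\K=\{z\in L^\infty(Q)\cap L^2(\Sc;H^1(\T)):\ b\cdot\nabla z=0\ \text{a.e.}\}.
\]
For $z\in\K$, a vector field $F\in L^2(Q)$ and a function $g\in L^2(Q)$, we write $z_t+\dv F\simeq g$ if
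\begin{equation}\label{weak}
\iint(z\varphi_t+F\cdot\nabla\varphi+g\varphi)=0\quad\text{for all }\varphi\in\K\text{ with }\varphi_t\in L^2(Q).
\end{equation}
This is a balance law in which motion along streamlines is not recorded.

\begin{definition}
A pair $(\rho,J)$ is \emph{admissible} if $\rho\in\K$ is bounded below by a positive constant, $\int\rho(\cdot,t)=1$ for a.e.\ $t$, $J\in L^2(Q)$, and $\rho_t+\dv J\simeq0$. Its \emph{action} is
\[
\I(\rho,J)=\frac14\iint\frac{|\nabla\rho|^2+|J|^2}{\rho}.
\]
\end{definition}

The principal result of the paper is the formula
\begin{equation}\label{main}
\lim_{A\to\infty}\frac{c^*(A)}{A}=c_\infty:=\sup\Big\{-\!\iint(b\cdot k)\rho:\ (\rho,J)\text{ admissible},\ \I(\rho,J)\le r\Big\}.
\end{equation}
We prove it for every real analytic planar flow, with no nondegeneracy assumption, and for an open dense set of smooth periodic stream functions (Theorem \ref{th:plane}). We also prove it in every dimension for flows obtained by moving a steady field with an isotopy (Corollary \ref{cor:moving}). The bound $\limsup c^*(A)/A\le c_\infty$ holds for all flows (Theorem \ref{th:limit}).

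Two further results concern arbitrary smooth periodic stream functions. The speed grows linearly in $A$ if and only if, at some instant, a periodic streamline has a nonzero displacement in the direction $k$ (Theorem \ref{th:linear}). Nevertheless, the ratio of the lower and upper limits of $c^*(A)/A$ can be arbitrarily small (Theorem \ref{th:nolimit}). So \eqref{main}, unlike \eqref{steady}, does need a hypothesis on the flow.

We add some comments on these results and their sources. For steady $b$, averaging $\rho$ in time and taking $J=0$ lowers the action, so \eqref{main} reduces to \eqref{steady} with $\rho=w^2$. In general $J$ measures the cost of following the streamlines as they move. It is a kinetic energy of the Benamou--Brenier type \cite{BB}, and the identity that produces it is a form of the principles of Donsker and Varadhan \cite{DV} and Holland \cite{Ho}. Our scaling differs from the scaling $A\,b(x,At)$ of \cite{KSZ}, in which the particle paths do not depend on $A$. The reduction of a fast steady planar flow to a graph of streamlines is due to Freidlin and Wentzell \cite{FW}, and the splitting of a flow with irrational mean into traps and one outer component is due to Arnold \cite{Ar}. The difficulty here is that the graph moves. Fluid crosses the separatrices, the topology may change infinitely often, and no uniform regularity in time is available for the eigenfunctions.

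Section 2 reduces \eqref{main} to a chain rule, and Section 3 proves that rule for planar flows. Section 4 treats linear growth and the failure of convergence. Section 5 collects the facts that we use about principal eigenvalues, and Section 6 concludes.

\section{The Limit Speed: Arbitrary Dimension}

Repeated indices $i=1,2$ are summed, and $\Theta_i$ denotes a partial derivative of $\Theta$.

\begin{definition}
The flow $b$ \emph{obeys the chain rule} if, whenever $z=(z^1,z^2)\in\K^2$ satisfies $z^i_t+\dv F^i\simeq g^i$ and $\Theta\in C^\infty(\R^2)$,
\begin{equation}\label{chain}
\iint\big(F^i\cdot\nabla[\Theta_i(z)]+g^i\,\Theta_i(z)\big)=0 .
\end{equation}
\end{definition}

Formally, \eqref{chain} is the integral of $\frac{d}{dt}\int\Theta(z)$ over a period. It is not automatic, because $\Theta_i(z)$ lacks the time derivative required of a test function in \eqref{weak}.

\begin{theorem}\label{th:limit}
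For every flow $b$, we have $\limsup_{A\to\infty}c^*(A)/A\le c_\infty$. If $b$ obeys the chain rule, then $c^*(A)/A\to c_\infty$.
\end{theorem}

We first find the limit of the eigenvalues and then pass to the speeds. The last subsection verifies the chain rule when the streamlines can be fixed by a change of coordinates.

\subsection{Limit of the Principal Eigenvalue}

\begin{proposition}\label{pr:eig}
Let $V$ be smooth on $Q$, and let $\xi_A\in\R^N$ tend to $0$ as $A\to\infty$. Let $\Lambda_A$ be the principal eigenvalue of $\Delta+(Ab+\xi_A)\cdot\nabla+V-\partial_t$, and put
\[
\Lambda_\infty(V)=\sup\Big\{\iint V\rho-\I(\rho,J):\ (\rho,J)\text{ admissible}\Big\}.
\]
Then $\limsup\Lambda_A\le\Lambda_\infty(V)$. If $b$ obeys the chain rule, then $\Lambda_A\to\Lambda_\infty(V)$.
\end{proposition}

\begin{proof}
Take any sequence $A\to\infty$ along which $\Lambda_A$ converges, say to $\Lambda$. Let $\Phi_A$ and $\Phi_A^*$ be the eigenfunction and the adjoint eigenfunction, normalized as in Section 5. Put $\rho_A=\Phi_A\Phi_A^*$ and $J_A=\Phi_A\nabla\Phi_A^*-\Phi_A^*\nabla\Phi_A$. By Lemma \ref{le:id}, $\int\rho_A=1$ and
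\[
\partial_t\rho_A-(Ab+\xi_A)\cdot\nabla\rho_A+\dv J_A=0,\qquad \Lambda_A=\iint V\rho_A-\I(\rho_A,J_A).
\]
By Lemma \ref{le:nash}, $\rho_A$ and $\Phi_A$ lie between two positive constants, and $\nabla\rho_A$, $\nabla\Phi_A$, $J_A$ are bounded in $L^2(Q)$. Pass to weak limits $\rho$, $\Phi$, $J$ along a subsequence.

Dividing the equations for $\rho_A$ and $\Phi_A$ by $A$ shows that $\rho,\Phi\in\K$. When these equations are tested against a first integral, the terms containing $Ab$ vanish. Hence $(\rho,J)$ is admissible, and
\begin{equation}\label{limeq}
\Phi_t+\dv(-\nabla\Phi)\simeq(V-\Lambda)\Phi .
\end{equation}
The action is convex, and so weakly lower semicontinuous. Therefore $\Lambda\le\iint V\rho-\I(\rho,J)\le\Lambda_\infty(V)$.

Now assume the chain rule, and let $(\rho,J)$ be any admissible pair. Apply \eqref{chain} to $z=(\Phi,\rho)$, with $\Theta=\rho\log\Phi-\frac12\rho\log\rho$ on the range of $z$. Writing $G=\nabla\log\Phi$, we get
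\begin{align*}
0&=\iint\Big(\rho|G|^2+(J-\nabla\rho)\cdot G-\frac{J\cdot\nabla\rho}{2\rho}+(V-\Lambda)\rho\Big)\\
&=\iint\rho\,\Big|G+\frac{J-\nabla\rho}{2\rho}\Big|^2-\I(\rho,J)+\iint V\rho-\Lambda .
\end{align*}
Thus $\Lambda\ge\Lambda_\infty(V)$.
\end{proof}

\subsection{Passage to the Front Speed}

\noindent{\bf Proof of Theorem \ref{th:limit}:}
Let $V=-b\cdot k$ and $\nu_A(\gamma)=\mu_A(\gamma/A)-r$. By \eqref{cstar},
\begin{equation}\label{scaled}
\frac{c^*(A)}{A}=\inf_{\gamma>0}\frac{r+\nu_A(\gamma)}{\gamma}.
\end{equation}
The number $\nu_A(\gamma)-\gamma^2/A^2$ is the eigenvalue of Proposition \ref{pr:eig} for the potential $\gamma V$ and the vector $\xi_A=-2\gamma k/A$. Put $\nu(\gamma)=\Lambda_\infty(\gamma V)$. The admissible pairs form a convex set, $\I$ is convex, and $\I(1,0)=0<r$. Lagrange duality therefore gives
\[
\inf_{\gamma>0}\frac{r+\nu(\gamma)}{\gamma}=\inf_{s>0}\ \sup_{(\rho,J)}\Big\{\iint V\rho+s\,\big(r-\I(\rho,J)\big)\Big\}=c_\infty .
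\]
The upper bound follows, since $\limsup\nu_A(\gamma)\le\nu(\gamma)$ for each $\gamma$.

Assume the chain rule. The functions $\nu_A$ are convex and vanish at $0$. They are nonnegative, by Lemma \ref{le:id} with the pair $(1,0)$. They converge to $\nu$ pointwise, hence uniformly on $[1/R,R]$ for each $R>1$. For $\gamma\le1/R$, the quotient in \eqref{scaled} is at least $rR$. For $\gamma\ge R$ it is at least $\nu_A(R)/R$, which tends to $\nu(R)/R\ge c_\infty-r/R$. Letting $R\to\infty$ gives $\liminf c^*(A)/A\ge c_\infty$. \qed

\begin{corollary}\label{cor:freq}
If $b$ obeys the chain rule, then the limit of $c^*(A)/A$ for the flow $b(x,\omega t)$ is a nonincreasing function of $\omega>0$.
\end{corollary}

\begin{proof}
The proofs above apply to any time period. After time is rescaled, the action in \eqref{main} becomes $\frac14\iint(|\nabla\rho|^2+\omega^2|J|^2)/\rho$, and nothing else depends on $\omega$.
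\end{proof}

For shear flows, a decrease of the speed with the frequency was observed numerically in \cite{NX}. For operators without drift, monotonicity of the eigenvalue in the frequency is proved in \cite{LLPZ}.

\subsection{The Chain Rule: Moving Frames}

In the next lemma, $z$, $F^i$, $g^i$ and $\Theta$ are as in \eqref{chain}.

\begin{lemma}\label{le:frame}
Let $I\subset\Sc$ be an open interval, let $D\subset\T$ be open, and let $b_0$ be a smooth vector field on $D$. Let $\Xi_t$, $t\in I$, be a smooth family of diffeomorphisms of $D$ onto open subsets of $\T$. Suppose that $b=a\,(\Xi_t)_*b_0$ on $\Xi_t(D)$, where the scalar $a(x,t)$ is nonzero almost everywhere. Let $\zeta$ be a smooth first integral on $\T\times I$ such that $\zeta(\cdot,t)$ is supported in $\Xi_t(D')$, for a fixed compact set $D'\subset D$. Then, in the sense of distributions on $I$,
\begin{equation}\label{local}
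\frac{d}{dt}\int\zeta\,\Theta(z)=\int\big(\zeta_t\Theta(z)+F^i\cdot\nabla[\zeta\Theta_i(z)]+\zeta g^i\Theta_i(z)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $X=(\partial_t\Xi_t)\circ\Xi_t^{-1}$, and let $j=|\det D\Xi_t|$, so that $j_t=j\,(\dv X)\circ\Xi_t$. Put $Z=z\circ\Xi_t$ and $\hat\zeta=\zeta\circ\Xi_t$. Both are first integrals of the fixed field $b_0$. In these coordinates \eqref{weak} says that
\[
(jZ^i)_t+\dv\hat F^i=\hat g^i
\]
when tested against compactly supported first integrals of $b_0$. Here $\hat F^i=j\,(D\Xi_t)^{-1}(F^i-z^iX)\circ\Xi_t$ and $\hat g^i=j\,g^i\circ\Xi_t$.

Let a subscript $\eps$ denote convolution in $t$ with an even mollifier. This operation preserves first integrals of $b_0$. For $\theta\in C_c^\infty(I)$ we may therefore test the $i$-th equation with $(\theta\hat\zeta\,\Theta_i(Z_\eps))_\eps$. By Friedrichs' lemma, $\partial_t(jZ)_\eps-\partial_t(jZ_\eps)\to0$ in $L^2_{\rm loc}$. Also
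\[
\Theta_i(Z_\eps)\,\partial_t(jZ^i_\eps)=\partial_t\big(j\Theta(Z_\eps)\big)+j_t\big(Z^i_\eps\Theta_i(Z_\eps)-\Theta(Z_\eps)\big).
\]
The functions $Z_\eps$ are uniformly bounded and converge to $Z$ locally in $L^2_tH^1_x$. We let $\eps\to0$ and return to the original coordinates. This gives \eqref{local} with the additional term
\[
\int\Big(\Theta\,X\cdot\nabla\zeta-\zeta\,(z^i\Theta_i-\Theta)\dv X-z^iX\cdot\nabla[\zeta\Theta_i]\Big).
\]
This term vanishes after an integration by parts, because $\nabla[\zeta(z^i\Theta_i-\Theta)]=z^i\nabla[\zeta\Theta_i]-\Theta\nabla\zeta$.
\end{proof}

Taking $D=\T$ and $\zeta=1$, and integrating over a period, we obtain the following.

\begin{corollary}\label{cor:moving}
Suppose that $b(\cdot,t)=a(t)\,(\Xi_t)_*b_0$, where $\Xi_t$, $t\in\R$, is a smooth family of diffeomorphisms of $\T$ and $a\ne0$ almost everywhere. Then $b$ obeys the chain rule, and \eqref{main} holds.
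\end{corollary}

No assumption is made on the dynamics of $b_0$. For example, $b_0$ may be the ABC or Kolmogorov field, with phases that oscillate in time.

\section{The Limit Speed: Planar Flows}

In this section $N=2$. Call a smooth function $\psi$ on $Q$ \emph{generic} if $\psi(\cdot,t)$ has finitely many critical points for every $t$, and is a Morse function with distinct critical values for all but finitely many $t$. Such functions contain an open dense subset of $C^\infty(Q)$ \cite{Ce}.

\begin{theorem}\label{th:plane}
Suppose that $b$ is real analytic on $Q$, or that $b=\nabla^\perp\psi$ with $\psi$ generic. Then $b$ obeys the chain rule, and \eqref{main} holds for every $k$ and every KPP reaction.
\end{theorem}

We first describe the streamlines at all times outside a countable set. Near the separatrices we then replace $z$ by a weighted mean, and show that the resulting errors vanish. Finally we show that the exceptional times contribute nothing.

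\subsection{Structure of the Streamlines}

We may assume $b\not\equiv0$. Write $b=\nabla^\perp\psi$ on $\R^2$. For $\ell\in\Z^2$, the period $\pi_\ell(t)=\psi(x+\ell,t)-\psi(x,t)$ is determined by the spatial mean $\bar b(t)$. A \emph{closed streamline} is a nonconstant periodic orbit of a frozen field $b(\cdot,t)$ on $\T$. Its \emph{class} $\ell\in\Z^2$ is the displacement of its lift over one turn, and necessarily $\pi_\ell(t)=0$. Call the streamline \emph{persistent} if $\pi_\ell\equiv0$. Let $\Omega\subset Q$ be the union of the persistent closed streamlines, and let $\Omega_0\subset\Omega$ be the union of the contractible ones. Sections at time $t$ are written $\Omega(t)$ and $\Omega_0(t)$.

Near a persistent streamline, $\psi$ is single valued. Together with an angle it gives coordinates on a moving annulus, to which Lemma \ref{le:frame} applies. Hence $\Omega$ and $\Omega_0$ are open. Bump functions of $(\psi,t)$ on such annuli give partitions of unity made of first integrals. Consequently, \eqref{local} holds on a time interval $I$ for every smooth first integral $\zeta$ whose support in $\T\times I$ lies in $\Omega$.

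An analytic flow belongs to one of three cases.
\begin{itemize}
\item[(A)] $\bar b\equiv0$.
\item[(B)] $\bar b\not\equiv0$, but $\pi_\ell\equiv0$ for some primitive $\ell\in\Z^2$.
\item[(C)] For all but countably many $t$, $\pi_\ell(t)\neq0$ for every $\ell\ne0$. Then $\Omega=\Omega_0$.
\end{itemize}

We use the following facts. Throughout, subanalytic means globally subanalytic.
\begin{itemize}
\item[(S1)] In a subanalytic family of sets, the connected components are bounded in number and form a subanalytic family. A subanalytic family of pairs of sets over an interval is locally topologically trivial outside a finite set. A subanalytic function of one variable is analytic outside a finite set. See \cite{DM}.
\item[(S2)] The integral of a bounded subanalytic function over a bounded subanalytic family of sets is, as a function of the parameters, a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions \cite{CLR,CM}.
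\item[(S3)] Let $g(h,t)$ be subanalytic for $0<h<\delta$ and $t$ in an interval. For all but finitely many $t_0$ there are positive integers $n,q$ and an analytic function $G$ such that $g=h^{-n}G(h^{1/q},t)$ near $(0,t_0)$ \cite{Pa}.
\end{itemize}

\begin{lemma}\label{le:traps}
For an analytic flow on a compact time interval, the lifts to $\R^2$ of the contractible closed streamlines have diameters bounded by a constant $K$.
\end{lemma}

\begin{proof}
Such a lift $\Gamma$ bounds a disk that is disjoint from its integer translates. Say $\psi=h$ on $\Gamma$ and $\psi<h$ just inside. Let $U$ be the component of $\{\psi<h\}$ adjacent to $\Gamma$ from inside. It lies in the disk, and $\Gamma\subset\overline U$.

Let $M$ be the set of local minimum points of the restriction of $\psi(\cdot,t)$ to $S=[0,1]^2$. By (S1), $M$ has at most $K_0$ components, with $K_0$ independent of $t$. The function $\psi$ is constant on each of them, because local minimum values form a countable set. If $U$ meets $S+\ell$, then $U$ contains a point of $M+\ell$, and hence a whole component of $M+\ell$. Two translates of one component cannot both lie in $U$. So the connected set $U$ meets at most $K_0$ squares.
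\end{proof}

\begin{lemma}\label{le:struct}
There is a closed countable set $E\subset\Sc$ such that each $t_0\notin E$ has a neighborhood $I$ with the following properties.
\begin{itemize}
\item[(a)] The complement of $\Omega$ in $\T\times I$ has finitely many components $\Sigma_v$, called \emph{vertices}. The sections $\Sigma_v(t)$ are connected finite cell complexes whose topological type does not depend on $t$. The vertices have disjoint neighborhoods, each consisting of the vertex and finitely many \emph{collars} $C_\alpha\subset\Omega$. The section $C_\alpha(t)$ is an annulus of closed streamlines $\Gamma_\alpha(h,t)$, $0<h<\delta$, which approach the vertex as $h\to0$. Here $h=|\psi-h_\alpha(t)|$ for a branch of $\psi$ and a smooth function $h_\alpha$.
\item[(b)] The function $p_\alpha(h,t)=\oint_{\Gamma_\alpha(h,t)}|\nabla\psi|\,ds$ satisfies $C^{-1}\le p_\alpha(h,t)/p_\alpha(h,t_0)\le C$.
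\item[(c)] The function $q_\alpha(h,t)=\oint_{\Gamma_\alpha(h,t)}(\psi_t-h_\alpha')\,|\nabla\psi|^{-1}ds$ is bounded. If the vertex is a point, then $q_\alpha\to0$ uniformly in $t$ as $h\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For generic $\psi$, let $E$ be the finite set of exceptional times. Near $t_0$ the critical points $x_v(t)$ move smoothly, the vertices are extrema or figure-eight curves, and $h_\alpha(t)=\psi(x_v(t),t)$. The function $p_\alpha$ is comparable to $h$ at an extremum, and to $1$ at a saddle. Since $h_\alpha'=\psi_t(x_v(t),t)$, we have $|\psi_t-h'_\alpha|\le C|\nabla\psi|$ on the collar. So $|q_\alpha|$ is at most a constant times the length of $\Gamma_\alpha$. This proves the lemma for generic $\psi$.

Let $b$ be analytic. Discard the finitely many times at which $b(\cdot,t)\equiv0$, and in case (B) the zeros of $\bar b$. Over any compact interval of the remaining times, $\Omega$ is subanalytic. In cases (A) and (B), it is the union of those components of level sets that contain no critical point, for an analytic map of $\T$ to the line or the circle. In case (C), Lemma \ref{le:traps} lets us decide whether $x\in\Omega(t)$ by examining the level set through $x$ in a ball of radius $K+1$.

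By (S1), the pair $(\T,\Omega(t))$ is locally trivial in $t$ outside a finite set. A component of $\Omega(t)$ is either all of $\T$, in which case there are no vertices, or an annulus. On an annulus, a branch of $\psi$ parametrizes the streamlines by an interval, whose endpoints are subanalytic in $t$. Discard finitely many more times, so that the endpoints are analytic. The two ends of each annulus are the collars, and (a) follows.

Let $S_\alpha(h,t)$ and $P_\alpha(h,t)$ be the integrals of $1$ and of $|\nabla\psi|^2$ over the part of $C_\alpha(t)$ between the vertex and $\Gamma_\alpha(h,t)$. By the coarea formula, $p_\alpha=\partial_hP_\alpha$. By (S2) and (S3), near $(0,t_0)$ and for $t_0$ outside a discrete set, both $S_\alpha$ and $P_\alpha$ are finite sums
\[
\sum_j h^{-n}G_j(h^{1/q},t)(\log h)^j ,\qquad G_j\ \text{analytic}.
\]
Hence $p_\alpha$ has a leading term $c(t)h^a(\log h)^j$, with $c$ analytic and not identically zero. Discarding the zeros of $c$ gives (b).

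Since $S_\alpha\to0$ as $h\to0$, its expansion contains only positive powers of $h$. Thus $\partial_tS_\alpha\to0$ locally uniformly in $t$. The time derivative of the area between $\Gamma_\alpha(h,t)$ and $\Gamma_\alpha(h',t)$ is $\pm(q_\alpha(h,t)-q_\alpha(h',t))$, so $q_\alpha$ is bounded. If the vertex is a point, then $S_\alpha$ is the area enclosed by $\Gamma_\alpha$, and $q_\alpha=\pm\partial_tS_\alpha$. This proves (c).

The set of times with a suitable neighborhood is open, and we have discarded only countably many times.
\end{proof}

For $z\in\K$ and a.e.\ $t$, the restriction of $z$ to $C_\alpha(t)$ is a function $Z_\alpha(h)$, and the coarea formula gives
\begin{equation}\label{coarea}
\int_{C_\alpha(t)}|\nabla z|^2\,dx=\int_0^\delta p_\alpha\,|Z_\alpha'|^2\,dh .
\end{equation}
We call $\int_0^\delta dh/p_\alpha$ the \emph{resistance} of the collar.

\begin{lemma}\label{le:vertex}
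Let $z\in\K$. For a.e.\ $t\in I$, we have $\nabla z=0$ a.e.\ outside $\Omega(t)$. If $\Sigma_v(t)$ is not a point, then all its collars have finite resistance, the limits $Z_\alpha(0+)$ along them have a common value, and $z$ equals this value a.e.\ on $\Sigma_v(t)$.
\end{lemma}

\begin{proof}
Except in case (C), the complement of $\Omega(t)$ is a null set. In case (C), for a.e.\ $t$, almost every point outside $\Omega(t)$ lies on an orbit that is not closed and, by Poincar\'e's theorem, is recurrent. Where $b\ne0$, the function $z$ has a continuous representative that is constant on orbits and absolutely continuous on transversal segments. Its value at a recurrent point of a nonclosed orbit is taken infinitely often on the segment. An absolutely continuous function takes almost every value only finitely often. By the area formula, its derivative vanishes at almost all such points. This proves the first claim.

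If the lengths of the curves $\Gamma_\alpha(h,t)$ are not bounded below, then they bound nested disks that shrink to a point, and this point is the whole vertex. Otherwise the Cauchy--Schwarz inequality gives $1/p_\alpha\le C\oint|\nabla\psi|^{-1}ds$. The integral of the right side in $h$ is a multiple of the area of the collar. So the resistance is finite, and $Z_\alpha(0+)$ exists by \eqref{coarea}.

Consider the collars of $\Sigma_v(t)$ and the components of its interior. These are finitely many connected open sets whose closures cover a neighborhood of $\Sigma_v(t)$. Assign to each collar the value $Z_\alpha(0+)$, and to each interior component the constant value of $z$ there. Let $x\in\Sigma_v(t)$. Each of these sets whose closure contains $x$ meets every small circle about $x$. Since $z(\cdot,t)\in H^1$, the Courant--Lebesgue lemma gives circles shrinking to $x$ on which the oscillation of $z$ tends to zero. Hence all these sets carry the same value. That value is locally constant in $x$, and $\Sigma_v(t)$ is connected.
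\end{proof}

\subsection{The Chain Rule: Moving Separatrices}

Let $z$, $F^i$, $g^i$ and $\Theta$ be as in \eqref{chain}, and put
\[
H(t)=\int\Theta(z),\qquad H_1(t)=\int\big(F^i\cdot\nabla[\Theta_i(z)]+g^i\Theta_i(z)\big).
\]
Then $H_1\in L^1(\Sc)$. Theorem \ref{th:plane} follows once we show that $H'=H_1$ as distributions on $\Sc$.

\begin{proposition}\label{pr:off}
We have $H'=H_1$ on $\Sc\setminus E$.
\end{proposition}

\begin{proof}
We work on an interval $I$ given by Lemma \ref{le:struct}.

{\bf Step 1:} We construct cut-off functions. Fix a smooth nonincreasing function $\eta$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and let $\eps>0$ be small. On a collar of finite resistance put
\[
\chi_\alpha(h)=\eta\Big(\frac1\eps\int_0^h\frac{dh'}{p_\alpha(h',t_0)}\Big).
\]
A collar of infinite resistance is the only collar of a point vertex. There we choose $\chi_\alpha$ smooth and nonincreasing, equal to $1$ near $0$ and to $0$ for $h\ge\eps$, with $\int_0^\delta p_\alpha(h,t_0)\chi_\alpha'^2\,dh\le\eps$.

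Let $\chi_v$ equal $1$ on $\Sigma_v$, $\chi_\alpha(h)$ on its collars, and $0$ elsewhere. This is a smooth first integral, and $\zeta=1-\sum_v\chi_v$ is supported in $\Omega$.

Let $N_v(t)$ be the part of the collars where $\chi_v>0$. Its area tends to $0$ with $\eps$. Let $o_v(t)$ be the essential oscillation of $z(\cdot,t)$ on $\{\chi_v>0\}$. By Lemmas \ref{le:struct}(b) and \ref{le:vertex} and by \eqref{coarea},
\begin{align}
o_v^2&\le C\eps\int_{N_v}|\nabla z|^2, &\int|\nabla\chi_v|^2&\le C/\eps &&\text{(finite resistance)},\label{fin}\\
o_v&\le C, &\int|\nabla\chi_v|^2&\le C\eps &&\text{(infinite resistance)}.\label{inf}
\end{align}

{\bf Step 2:} We replace $z$ by its mean near each vertex. Put $m_v=\int\chi_v$ and $\bar z_v=m_v^{-1}\int\chi_vz$. Testing \eqref{weak} with $\chi_v$ times a function of $t$ gives
\begin{equation}\label{mass}
\frac{d}{dt}(m_v\bar z_v^i)=\int\big(z^i\partial_t\chi_v+F^i\cdot\nabla\chi_v+g^i\chi_v\big).
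\end{equation}
So $\bar z_v$ is absolutely continuous. Define
\[
H_\eps=\int\zeta\,\Theta(z)+\sum_vm_v\Theta(\bar z_v).
\]
From \eqref{local} and \eqref{mass} we compute
\begin{equation}\label{lumped}
H_\eps'=\int\big(\zeta F^i\cdot\nabla[\Theta_i(z)]+g^i\Theta_i(z)\big)-\sum_v(R_v^1+R_v^2+R_v^3),
\end{equation}
where
\begin{align*}
R_v^1&=\int\big[\Theta(z)-\Theta(\bar z_v)-\Theta_i(\bar z_v)(z^i-\bar z_v^i)\big]\,\partial_t\chi_v,\\
R_v^2&=\int\big[\Theta_i(z)-\Theta_i(\bar z_v)\big]\,F^i\cdot\nabla\chi_v,\\
R_v^3&=\int\big[\Theta_i(z)-\Theta_i(\bar z_v)\big]\,g^i\chi_v .
\end{align*}

{\bf Step 3:} We let $\eps\to0$. On a collar, $\partial_t\chi_v=\pm\chi_\alpha'(h)(\psi_t-h_\alpha')$, and the bracket in $R_v^1$ depends only on $h$ and $t$. The coarea formula and $\int_0^\delta|\chi_\alpha'|\,dh=1$ give
\[
|R_v^1|\le C\,o_v^2\sum_\alpha\ \sup_{\chi_\alpha(h)>0}|q_\alpha(h,t)|.
\]
This tends to $0$ in $L^1(I)$, by Lemma \ref{le:struct}(c) together with \eqref{fin} or \eqref{inf}. Next,
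\[
|R_v^2|\le C\,o_v\,\|\nabla\chi_v\|_{L^2(\T)}\|F\|_{L^2(N_v)} .
\]
Under \eqref{fin} this is at most $C\|\nabla z\|_{L^2(N_v)}\|F\|_{L^2(N_v)}$, and under \eqref{inf} it is at most $C\sqrt\eps\,\|F\|_{L^2(\T)}$. In both cases it tends to $0$ in $L^1(I)$.

For each vertex and a.e.\ $t$, either $o_v\to0$ or the area of the support of $\chi_v$ tends to $0$. By dominated convergence, $R_v^3\to0$ and $H_\eps\to H$ in $L^1(I)$. Finally, $\zeta\to1$ on $\Omega$, and $\nabla z=0$ a.e.\ outside $\Omega$. So the first term in \eqref{lumped} tends to $H_1$.
\end{proof}

\subsection{The Chain Rule: Changes of Topology}

\noindent{\bf Proof of Theorem \ref{th:plane}:}
Suppose that $H'-H_1\ne0$. The support of this distribution is closed and countable, so it has an isolated point $t_0$. The function $H(t)-\int_{t_0}^tH_1$ is then a.e.\ constant on each side of $t_0$, with a nonzero jump at $t_0$. We show that there can be no jump.

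In the analytic case, divide $b$ near $t_0$ by a power of $t-t_0$, so that $b(\cdot,t_0)\not\equiv0$. This does not change the first integrals. We define $\Omega$ and $\Omega_0$ near $t_0$ by the new field. Let $\eps>0$.

{\bf Step 1:} Suppose that $\Omega(t_0)$ has full measure. Choose a smooth first integral $\zeta$ supported in $\Omega$, with $0\le\zeta\le1$ and $\int(1-\zeta)<\eps$ for $t$ near $t_0$. By \eqref{local}, $\int\zeta\Theta(z)$ has no jump. It differs from $H$ by $O(\eps)$, so $H$ has no jump either.

By Sard's theorem, this covers generic $\psi$, case (A), and case (B) when $\bar b(t_0)\neq0$. In the remaining steps $b$ is analytic and $\Omega(t_0)$ does not have full measure.

{\bf Step 2:} We claim that there are times $t\to t_0$ from each side, avoiding any given null set, along which the essential oscillation of $z(\cdot,t)$ outside $\Omega_0(t)$ tends to $0$.

For $t\notin E$, form the finite connected graph whose vertices are the $\Sigma_v(t)$ and whose edges are the annuli of $\Omega(t)$. A contractible streamline bounds a disk, and almost every point of that disk is in $\Omega_0(t)$. So each contractible edge separates the graph, and the part on the side of the disk lies in $\Omega_0(t)$ up to a null set.

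In case (C) all edges are contractible. Thus at most one vertex has positive area, and the claim follows from Lemma \ref{le:vertex}.

In case (B) we have $\bar b(t_0)=0$, and $b(\cdot,t_0)$ has a compact annulus $R$ of closed streamlines whose class is not parallel to $\ell$. For $t\ne t_0$ near $t_0$, a noncontractible closed streamline has class $\pm\ell$, so it crosses $R$ from one side to the other. In $R$ we have $|b(\cdot,t)|\ge c$ and $|b(\cdot,t)\cdot\nabla\psi(\cdot,t_0)|\le C|t-t_0|$. Hence that streamline has length at least $c/|t-t_0|$.

The noncontractible edges fill the complement of $\Omega_0(t)$ up to a null set, and they form a connected subgraph. By Lemma \ref{le:vertex}, the oscillation of $z$ on them is at most the sum of its variations across these edges. By the coarea formula and the bound on the lengths, this sum is at most $C|t-t_0|\,\|\nabla z(\cdot,t)\|_{L^2}$. (If there are no vertices, the same bound holds with the graph replaced by a circle.) The claim follows, because $\nabla z\in L^2(Q)$.

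{\bf Step 3:} Almost every point $x\notin\Omega_0(t_0)$ lies on an orbit whose lift is unbounded. For $t$ near $t_0$, the lifted orbit of $x$ under $b(\cdot,t)$ then has diameter greater than $K$, so $x\notin\Omega_0(t)$ by Lemma \ref{le:traps}. Therefore
\[
\limsup_{t\to t_0}|\Omega_0(t)|\le|\Omega_0(t_0)| .
\]
Choose a smooth first integral $\zeta$ supported in $\Omega_0$, with $0\le\zeta\le1$ and $\int\zeta(\cdot,t_0)>|\Omega_0(t_0)|-\eps$. Put $\chi=1-\zeta$. Then $\int_{\Omega_0(t)}\chi\le2\eps$ for $t$ near $t_0$.

Let $m=\int\chi>0$ and $\bar z=m^{-1}\int\chi z$. Along the times found in Step 2,
\[
H=\int\zeta\,\Theta(z)+m\,\Theta(\bar z)+O(\eps)+o(1).
\]
The first two terms have no jump, by \eqref{local} and by \eqref{mass} with $\chi$ in place of $\chi_v$. Since $\eps$ is arbitrary, $H$ has no jump at $t_0$. This contradiction proves \eqref{chain}, and Theorem \ref{th:limit} gives \eqref{main}. \qed

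\section{Linear Growth and Failure of Convergence}

In this section $N=2$ and $b=\nabla^\perp\psi$, where $\psi$ is any smooth function on $Q$.

\begin{theorem}\label{th:linear}
If at some time $b$ has a closed streamline of class $\ell$ with $\ell\cdot k\ne0$, then there is $c>0$ such that $c^*(A)\ge cA$ for all $A>0$. Otherwise $c^*(A)=o(A)$.
\end{theorem}

\begin{theorem}\label{th:nolimit}
Let $k=(1,0)$. For every $\eta>0$ there is a smooth function $\psi$ on $Q$ such that
\[
0<\liminf_{A\to\infty}\frac{c^*(A)}{A}\le\eta\,\limsup_{A\to\infty}\frac{c^*(A)}{A}<\infty .
\]
\end{theorem}

The steady version of Theorem \ref{th:linear} is in \cite{EK}. The noncontractible closed streamlines of a steady flow all have parallel classes, so there is always a direction of sublinear growth. A time-periodic flow that opens channels in two different directions, however briefly, gives linear growth in every direction.

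\medskip
\noindent{\bf Proof of Theorem \ref{th:linear}:}
Let $\varphi$ be an $H^1$ first integral of $b(\cdot,t)$. By Sard's theorem and the coarea formula,
\begin{equation}\label{flux}
\int(b\cdot k)\,\varphi=\int_\R\ \sum_{\Gamma\subset\{\psi=h\}}\varphi(\Gamma)\,\big(\ell(\Gamma)\cdot k\big)\,dh ,
\end{equation}
where the sum is over closed streamlines and $\ell(\Gamma)$ is the class of $\Gamma$. If $\ell\cdot k=0$ for every closed streamline, then $c_\infty=0$, and Theorem \ref{th:limit} gives $c^*(A)=o(A)$.

Otherwise, take a moving annulus around a streamline with $\ell\cdot k\ne0$. Let $\varphi\ge0$ be a nonzero bump function of $(\psi,t)$ on it. By \eqref{flux}, $\iint(b\cdot k)\varphi\ne0$. Put
\[
\rho=1+s\Big(\varphi-\int\varphi\Big),\qquad J=-\nabla\Delta^{-1}\rho_t .
\]
For small $s$ of the appropriate sign, we have $\rho>0$, $\I(\rho,J)\le r$ and $c:=-\iint(b\cdot k)\rho>0$. Apply Lemma \ref{le:id} with the drift $Ab-2\lambda k$ and the pair $(\rho,J-2\lambda k\rho)$. Since $\int J=0$, this pair has action $\I(\rho,J)+\lambda^2$. Thus $\mu_A(\lambda)\ge r+\lambda Ac-\I(\rho,J)\ge\lambda Ac$ for all $\lambda>0$. \qed

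\medskip
\noindent{\bf Proof of Theorem \ref{th:nolimit}:}
We alternate horizontal shears of opposite signs with short vertical pulses. Depending on $A$, the pulses make successive shears cancel or add.

Let $a_1$ be smooth, with $a_1(t+\frac12)=-a_1(t)$ and $\int_0^1|a_1|\,dt=1$. On $[0,\frac12]$ let it be nonnegative and supported in $(\frac14,\frac12)$. For an integer $n$, put $a(t)=a_1(nt)$. Let $d\ge0$ be smooth, of period $1/(2n)$, and supported in $(0,\tau)$ modulo this period, where $\tau<1/(8n)$ and $\int_0^\tau d\,dt=1$. Let $\sigma(x_1)$ be smooth and periodic, with mean zero, and equal to $\pm1$ outside two intervals of length $\eps$. Define
\[
b=\big(a(t)\cos2\pi x_2,\ d(t)\,\sigma(x_1)\big).
\]
This flow has a periodic stream function. The lower limit is positive by Theorem \ref{th:linear}, and the upper limit is finite by Theorem \ref{th:limit}.

From now on $2A$ is a positive integer. Let $\Lambda(\gamma)=\nu_A(\gamma)-\gamma^2/A^2$, the principal eigenvalue of
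\[
\Delta+(Ab-2\gamma k/A)\cdot\nabla-\gamma a(t)\cos2\pi x_2-\partial_t .
\]
Let $\Lambda^0(\gamma)$ be the corresponding eigenvalue with $\sigma$ replaced by $1$.

{\bf Step 1:} We estimate $\Lambda^0$. Its eigenfunction $\Phi^0$ does not depend on $x_1$. In the variable $y=x_2+A\int_0^td$, the operator becomes
\[
\partial_y^2-\gamma a(t)\cos2\pi y-\partial_t\quad(A\in\Z),\qquad
\partial_y^2+\gamma|a(t)|\cos2\pi y-\partial_t\quad(A\in\Z+\tfrac12).
\]
In the first case, use the positive test function $\exp\big(-\gamma\cos(2\pi y)\int_0^ta\big)$. Since $|\int_0^ta|\le1/n$, the maximum principle gives $\Lambda^0(\gamma)\le C(\gamma/n+\gamma^2/n^2)$. In particular, $\Lambda^0(\sqrt n)\le C$.

In the second case, apply Lemma \ref{le:id} with $\rho=1+s\cos2\pi y$, $J=0$ and a small $s>0$. It gives $\Lambda^0(1)\ge2c_1>0$. The constants $C$ and $c_1$ are absolute.

{\bf Step 2:} For fixed $n$ and $\gamma$, we show that $\Lambda-\Lambda^0\to0$ as $\eps,\tau\to0$, uniformly in $A$. During a pulse the potential vanishes. The two evolutions over a pulse are therefore transition operators $P$ and $P^0$ of diffusions, which we drive by the same noise. Both have the same first coordinate, a Brownian motion with drift of size at most $4\gamma$. If this coordinate stays where $\sigma=\pm1$, the second coordinates receive the shifts $\pm A$ and $A$, which agree modulo $1$. Hence $\|P-P^0\|_{L^\infty\to L^1}\to0$ uniformly in $A$.

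Each pulse is followed by a stage of length at least $1/(4n)$ on which the two equations coincide. By \eqref{nash}, that stage maps $L^1$ to $L^\infty$ with a norm bounded independently of $A$, $\eps$ and $\tau$. So the time-one maps $S$ and $S^0$ satisfy $\|S-S^0\|_{L^\infty\to L^\infty}\to0$ uniformly in $A$. By Lemma \ref{le:nash},
\[
S\Phi^0(\cdot,0)=\big(e^{\Lambda^0}+o(1)\big)\,\Phi^0(\cdot,0)
\]
uniformly on $\T$. Since $S$ preserves positivity, $\Lambda=\Lambda^0+o(1)$.

{\bf Step 3:} Given $n$, choose $\eps$ and $\tau$ so that $|\Lambda-\Lambda^0|\le\min(1,c_1)$ for $\gamma=1$ and for $\gamma=\sqrt n$. For large integers $A$, taking $\gamma=\sqrt n$ in \eqref{scaled} gives $c^*(A)/A\le(r+C+2)/\sqrt n$.

For $A\in\Z+\frac12$, the quotient in \eqref{scaled} is at least $r$ when $\gamma\le1$. When $\gamma\ge1$, it is at least $\nu_A(1)\ge c_1$ by convexity. So $c^*(A)/A\ge\min(r,c_1)$. A large $n$ gives the theorem. \qed

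\section{Appendix: Bounds and an Identity for the Eigenvalue Problem}

Let $\beta$ be a smooth field on $Q$ with $\nabla_x\cdot\beta=0$, and let $V$ be smooth on $Q$. The principal eigenvalue $\Lambda$ has a positive periodic eigenfunction $\Phi$ and a positive periodic adjoint eigenfunction $\Phi^*$ \cite{He}:
\[
\Phi_t=\Delta\Phi+\beta\cdot\nabla\Phi+(V-\Lambda)\Phi,\qquad
-\Phi_t^*=\Delta\Phi^*-\beta\cdot\nabla\Phi^*+(V-\Lambda)\Phi^* .
\]
We normalize them by $\iint\Phi=\iint\Phi\Phi^*=1$. Both lemmas below are known in various forms, and we include the short proofs.

\begin{lemma}\label{le:nash}
We have $|\Lambda|\le\|V\|_\infty$, $C^{-1}\le\Phi,\Phi^*\le C$ and $\iint(|\nabla\Phi|^2+|\nabla\Phi^*|^2)\le C$. The constant $C$ depends only on $N$ and $\|V\|_\infty$.
\end{lemma}

\begin{proof}
Integrating the equation for $\Phi$ gives $\Lambda=\iint V\Phi$. It also shows that $\int\Phi(\cdot,t)$ varies by a bounded factor over a period.

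The drift does not appear in the energy identity for $\theta_t=\Delta\theta+\beta\cdot\nabla\theta$ or for its adjoint. Nash's argument \cite{Na}, applied to functions of mean zero, therefore shows that the fundamental solution on $\T$ satisfies
\begin{equation}\label{nash}
|P(x,t;y,s)-1|\le C_N(t-s)^{-N/2},
\end{equation}
with $C_N$ independent of $\beta$. Choose an integer $T$ with $C_NT^{-N/2}\le\frac12$. Evolving $\Phi$ over $T$ periods and using the comparison principle, we find that $\Phi(x,t)/\int\Phi(\cdot,t)$ lies between $\frac12e^{-2T\|V\|_\infty}$ and $\frac32e^{2T\|V\|_\infty}$. The same argument applies to $\Phi^*$. Finally, $\iint|\nabla\Phi|^2=\iint(V-\Lambda)\Phi^2$, and likewise for $\Phi^*$.
\end{proof}

\begin{lemma}\label{le:id}
Let $\rho>0$ and $J$ be smooth on $Q$, with $\int\rho(\cdot,t)=1$ and $\rho_t-\beta\cdot\nabla\rho+\dv J=0$. Then
\[
\Lambda\ge\iint V\rho-\I(\rho,J).
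\]
The pair $\rho=\Phi\Phi^*$, $J=\Phi\nabla\Phi^*-\Phi^*\nabla\Phi$ satisfies these hypotheses and gives equality.
\end{lemma}

\begin{proof}
With $G=\nabla\log\Phi$, we have $(\partial_t-\beta\cdot\nabla)\log\Phi=\dv G+|G|^2+V-\Lambda$. Multiplying by $\rho$ and integrating gives
\[
\Lambda=\iint\big(V\rho+\rho|G|^2+(J-\nabla\rho)\cdot G\big).
\]
Multiplying the equation for $\rho$ by $\log\rho$ gives $\iint J\cdot\nabla\rho/\rho=0$. Therefore
\[
\Lambda=\iint V\rho-\I(\rho,J)+\iint\rho\,\Big|G+\frac{J-\nabla\rho}{2\rho}\Big|^2 .
\]
For the stated pair, the equation for $\rho$ follows from those for $\Phi$ and $\Phi^*$. It shows that $\int\rho$ is constant in time. For this pair $J-\nabla\rho=-2\rho G$, so the last integral vanishes.
\end{proof}

\section{Conclusions}

For every real analytic planar flow, for generic stream functions, and for moving steady patterns in any dimension, the minimal KPP speed is $c_\infty A+o(A)$, with $c_\infty$ given by \eqref{main}. The time dependence of the flow enters through the energy needed to follow the streamlines. For smooth periodic stream functions, one open channel at one instant produces linear growth, but resonances can prevent $c^*(A)/A$ from converging.

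Two questions are not settled here. For general flows in three or more dimensions we have proved only the upper bound, and it is open whether all analytic flows obey the chain rule. When $c_\infty=0$, our results do not give the sublinear rate of growth.

\end{document}
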